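# The Maximal Number of Real Bitangents of Plane Quintics and Sextics

Claude

*Autonomous unpublished manuscript*

## 1. Preliminary

By Plücker's formula, a generic complex plane curve of degree $d$ has
$$t_{\mathbf C}(d)=\tfrac12\,d(d-2)(d^2-9)$$
bitangents. In [P] Plücker found real quartics whose 28 bitangents are all real. In [Z] Zeuthen determined the number of real bitangents of every real quartic.

For sextics, which have 324 bitangents, the experiments in [KKPSS] led to the conjecture that the number of real ones ranges from 12 to 306. In [BBG] Blomme, Brugallé and Garay proved the lower bound and disproved the upper one by constructing a sextic with 318 real bitangents. They note that their method, the perturbation of a triple conic, cannot give more.

Problem 1.1 of [BBG] asks which integers occur as the number of real bitangents of a generic real curve of degree $d$, what the maximum $t_{\max}(d)$ is, and when $t_{\max}(d)=t_{\mathbf C}(d)$. It is stated there as open for every $d\ge5$. We determine the maximum for $d=5$ and solve the whole problem for $d=6$.

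**Main Theorem.**

(i) *There is a generic real plane quintic whose 120 bitangents are all real.*

(ii) *There is a generic real plane sextic whose 324 bitangents are all real.*

(iii) *An integer is the number of real bitangents of a generic real plane sextic if and only if it is even and lies between 12 and 324.*

Curves are complex, and a curve is called real if its equation has real coefficients. As in [BBG], a curve is *generic* if it is nonsingular and its dual has only nodes and ordinary cusps. A real bitangent may touch the curve at two real points or at two conjugate points.

We start from curves whose singular points are solitary nodes or real unibranch points. Near such a point, a suitable smoothing has all of its nearby tangents real in almost every real direction. A node with two real branches has this property only in one sector of directions.

In section 2 we review the persistence of bitangents under deformation. In section 3 we describe the bitangents created by a smoothing. The weighted rescaling used there is the one underlying Viro's patchworking [V], and for nodes and cusps the resulting multiplicities are the classical ones in Plücker's formulas.

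In section 4 we construct the curves. The quintic is a smoothing of del Pezzo's quintic with five cusps [dP]. The sextic is a smoothing of
$$(xy+yz+zx)^3=27x^2y^2z^2 .$$
In section 5 we obtain the intermediate values and finish the proof. The appendix restates (ii) for K3 surfaces.

Parts (i) and (ii) use only classical facts. Part (iii) also uses results of [BBG] and [N], which are stated in subsection 5.2. We do not determine $t_{\max}(d)$ for any $d\ge7$.

### 1.1. A Table of Notations

- $[L]$: the point of the dual plane corresponding to a line $L$.
- $P^\vee$: the pencil of lines through a point $P$, viewed as a line in the dual plane.
- $g_P$: the model of a smoothing at a centre $P$. See definition 2.
- $E(P,L)$: the set indexing the local families of tangents near $P$ and close to $L$. See definition 3.
- $h_s$: a family of quartics with a cusp and two solitary nodes. See subsection 4.2.
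- $g_s$: the models obtained by smoothing $h_s$. See lemma 3.
- $F_{s,\lambda}$: the sextics constructed in subsection 4.3.

## 2. A Brief Review about Bitangent Pairs

It is convenient to count pairs of contact points instead of lines.

**Definition 1.** A point of a plane curve is *ordinary* if it is nonsingular and the tangent line has contact of order exactly two. A *bitangent pair* is an unordered pair of distinct ordinary points with the same tangent line. On a real curve, a bitangent pair is *real* if complex conjugation maps it to itself.

On a generic curve, bitangents and bitangent pairs correspond bijectively, and the real ones correspond to each other.

Near an ordinary point $P$ with tangent $L$, write the curve in affine coordinates as $u=\varphi(v)$, with $\varphi''\ne0$. The slope $m=\varphi'(v)$ is a local coordinate on the curve. The tangent lines are $u=mv+k(m)$, where $k'(m)=-v$. They therefore form a smooth disc through $[L]$ in the dual plane, tangent to $P^\vee$. By the implicit function theorem this disc varies continuously with the equation of the curve.

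We will repeatedly use the following fact. If two holomorphic discs in a complex surface meet transversally at a point, then sufficiently close discs meet in exactly one nearby point.

**Lemma 1.** *A bitangent pair of a real curve persists uniquely under small real deformations, and it stays real or non-real. In particular, a real curve with at least $N$ real and $N'$ non-real bitangent pairs is a limit of generic real curves of the same degree with at least $N$ real and $N'$ non-real bitangents.*

Proof: Let $\{P,Q\}$ be the pair. The two dual discs are tangent to the distinct lines $P^\vee$ and $Q^\vee$, so they are transversal. This gives unique persistence. Uniqueness shows that a real pair stays real, and being non-real is an open condition. Finally, the generic curves form a nonempty Zariski open set, so the real ones are dense among all real curves. $\square$

## 3. The Bitangents Created by a Smoothing

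Let $C_n\to C$ be a convergent sequence of real plane curves of degree $d$, with convergent equations.

**Definition 2.** A *centre* is a real singular point $P$ of $C$ together with the following data.

1. Real affine coordinates $(u,v)$ on an affine chart of the plane. They may depend on $n$, provided that they converge to coordinates with origin $P$.
2. A triple of weights $(p,q,D)$ equal to $(1,1,2)$, $(2,3,6)$ or $(3,4,12)$.
3. Positive numbers $\lambda_n\to0$ such that the equations $f_n(u,v)$ of $C_n$ satisfy
$$\lambda_n^{-D}f_n(\lambda_n^pU,\lambda_n^qV)\longrightarrow g_P(U,V)$$
coefficientwise.

Give $U^iV^j$ the weight $pi+qj$. Then $g_P$ has no terms of weight greater than $D$. We require its part of weight $D$ to have no critical point other than the origin.

We call $g_P$ the *model* at $P$. If $p<q$, we call the limiting line $v=0$ the *axis* of $P$. A *vertical point* of a model is an ordinary point of the affine curve $g_P=0$ whose tangent has the form $U=\text{constant}$.

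**Definition 3.** Let $L$ be a real line through a real point $P$ of $C$. We define $E(P,L)$ in three cases.

- If $P$ is a centre with $p<q$ and $L$ is not its axis, $E(P,L)$ is the set of vertical points of $g_P$.
- If $P$ is a centre with $p=q$, $E(P,L)$ is the set of ordinary points of $g_P=0$ whose tangent is parallel to $L$.
- If $P$ is an ordinary point of $C$ with tangent $L$, then $E(P,L)=\{P\}$.

In the first case the set does not depend on $L$. This is why one real model can serve all directions at once.

**Proposition 1.** *The following statements hold for all large $n$.*

(a) *Each bitangent pair of $C$, and each bitangent pair of an affine curve $g_P=0$, gives a bitangent pair of $C_n$. It is real if the original pair is real.*

(b) *Let $P\neq Q$ be points of a real line $L$ such that $E(P,L)$ and $E(Q,L)$ are defined. Each element of $E(P,L)\times E(Q,L)$ gives a bitangent pair of $C_n$. It is real if and only if both entries are real. The pairs obtained in (a) and (b) are all distinct, each unordered set $\{P,Q\}$ being used once.*

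(c) *Let $A\ne P$ be a real point of $L$. The real elements of $E(P,L)$ give distinct real ordinary points of $C_n$, tending to $P$, whose tangents pass through $A$.*

(d) *If every singular point of $C$ is a centre and every affine curve $g_P=0$ is nonsingular, then $C_n$ is nonsingular.*

Proof: The rescaling in definition 2 is an affine transformation, so it preserves lines and orders of contact. Hence (a) follows from lemma 1.

**Step One: the dual discs.** Let $P$ be a centre and let $e\in E(P,L)$. Write $L$ as $u=m_0v$. If $p=q$, we first interchange the coordinates if necessary. In the rescaled coordinates, a nearby line $u=mv+k$ becomes
$$U=m\lambda_n^{q-p}\,V+\lambda_n^{-p}k .$$
If $p<q$, its slope tends to zero uniformly for $m$ near $m_0$. If $p=q$, its slope is $m$. In both cases the slope is close to that of the tangent to $g_P=0$ at $e$.

Since $e$ is ordinary, the rescaled curve has a unique point near $e$ whose tangent has this slope. That point is ordinary and depends holomorphically on $m$.

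Let $(u_n(m),v_n(m))$ be the same point in the original coordinates. Both coordinates tend uniformly to zero, and so does $k_n(m)=u_n(m)-mv_n(m)$. Thus the tangents $u=mv+k_n(m)$ form a disc in the dual plane which converges to a neighbourhood of $[L]$ in $P^\vee$.

If $P$ is instead an ordinary point of $C$, section 2 supplies a disc whose limit is tangent to $P^\vee$ at $[L]$.

**Step Two: their intersections.** In (b), the two limiting discs are transversal because $P\ne Q$. The two discs for $C_n$ therefore meet in exactly one point near $[L]$, and we obtain a bitangent pair tending to $\{P,Q\}$.

If both entries are real, uniqueness shows that the line and its two contact points are real. If the entry at $P$ is not real, the contact point near $P$ is not real. Its conjugate is also near $P$, so the pair is not real. The same applies at $Q$.

Any two of the pairs constructed in (a) and (b) have different limits, either in the plane or in the rescaled coordinates at a centre. They are therefore distinct. This proves (b).

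For (c), intersect the discs of Step One with the fixed line $A^\vee$, which is transversal to $P^\vee$.

**Step Three: smoothness.** Suppose that infinitely many $C_n$ are singular. After passing to a subsequence, they have singular points $(u_n,v_n)$ tending to a centre $P$. Put
$$\rho_n=\max\bigl(\lambda_n,\ |u_n|^{1/p},\ |v_n|^{1/q}\bigr).$$
We may assume that $\lambda_n/\rho_n\to\theta\in[0,1]$ and that $(\rho_n^{-p}u_n,\rho_n^{-q}v_n)$ converges. If $g_P=\sum a_{ij}U^iV^j$, then
$$\rho_n^{-D}f_n(\rho_n^pU,\rho_n^qV)\longrightarrow\sum a_{ij}\,\theta^{D-pi-qj}\,U^iV^j ,$$
and the limiting point is singular on the limiting curve.

If $\theta>0$, that curve is a rescaling of $g_P=0$, which is nonsingular. If $\theta=0$, it is singular only at the origin, whereas the limiting point has a coordinate of absolute value one. Both cases are impossible, which proves (d). $\square$

## 4. The Construction of the Curves

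### 4.1. The Quintic with Five Real Cusps

Write $\zeta=x+iy$ and consider the real polynomial
$$f(x,y)=8\,\mathrm{Re}(\zeta^5)-15|\zeta|^4+10|\zeta|^2-3 .$$

**Proposition 2.** *For all small $\varepsilon>0$, the quintic $f-\varepsilon(x^2+y^2-1)=0$ has at least 120 real bitangent pairs.*

Proof: The polynomial is invariant under rotation by $2\pi/5$. With $u=x-1$ and $v=y$ we have
$$f=u^3(20+25u+8u^2)-v^2(100+300u+270u^2+80u^3)+v^4(25+40u).$$
Hence $(1,0)$ is a centre with weights $(2,3,6)$, scale $\lambda=\varepsilon^{1/4}$ and model
$$20U^3-2U-100V^2 .$$
The model has three real vertical points, given by $V=0$ and $U=0,\pm1/\sqrt{10}$.

By symmetry, every fifth root of unity is such a centre, and its axis passes through the origin. No line joining two of them is an axis. Proposition 1(b) gives $\binom52\cdot3\cdot3=90$ real pairs from these lines.

On either of the lines $v=\pm\frac{\sqrt3}{5}u$ we have
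$$f=-\tfrac4{125}\,u^2(2u+5)^2(8u+15).$$
The root $u=-5/2$ corresponds to the points $\zeta=\sqrt3\,e^{\pm5\pi i/6}$. The angular derivative $-40\,\mathrm{Im}(\zeta^5)$ of $f$ does not vanish there, so they are ordinary points.

Each centre therefore lies on the tangents at two real ordinary points, and neither tangent is its axis. Proposition 1(b) gives $5\cdot2\cdot3=30$ further real pairs. $\square$

### 4.2. A Model for the Singularity $v^3=u^4$

For $0\le s\le1$ consider the parametrized quartic
$$x=t^3+st^2,\qquad y=t^4+3t^2 .$$
The parametrization is birational because 3 and 4 are coprime. The image has equation
$$h_s=x^4-y^3-4sxy^2+(9-2s^2)x^2y+6sx^3+(3+s^2)(sy-3x)^2=0 .$$

It is singular at the origin $O$, which corresponds to $t=0$. For each of the two roots $\sigma$ of $\sigma^2+2s\sigma=3$, let $t,t'$ be the roots of
$$t^2-\sigma t+\sigma(\sigma+s)=0 .$$
The discriminant $-\sigma(3\sigma+4s)$ is negative, so they are distinct and conjugate. One checks that $x(t)=x(t')$ and $t^2+t'^2=-3$. Hence $y(t)=y(t')=-(tt')^2<0$.

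This gives two more singular points $N_1,N_2$. They are distinct, since an irreducible quartic has no point with four branches. The sum of the $\delta$-invariants of an irreducible quartic is at most three. Therefore $N_1,N_2$ are solitary nodes, $O$ is an ordinary cusp with tangent $sy=3x$, and there are no other singular points.

In the next lemma, vertical tangents are the lines $x=\text{constant}$.

**Lemma 2.** *For all sufficiently small $\varepsilon>0$ the following statements hold.*

(a) *The curve $h_s+\varepsilon y=0$ is nonsingular for every $s\in[0,1]$.*

(b) *The affine curve $h_1+\varepsilon y=0$ has at least 27 real bitangent pairs and at least 8 real vertical points.*

(c) *The affine curve $h_0+\varepsilon y=0$ has at least two real and two non-real vertical points.*

Proof: Take any sequences $s_n\to s$ and $\varepsilon_n\to0^+$.

At $O$ use the coordinates $u=y$, $v=s_ny-3x$, the weights $(2,3,6)$ and the scale $\varepsilon_n^{1/4}$. The model is $\alpha V^2+\beta U^3+U$ with $\alpha\beta\neq0$.

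At each node use coordinates with origin at the node of $h_{s_n}$, the weights $(1,1,2)$ and the scale $\varepsilon_n^{1/2}$. The model is a nondegenerate quadratic form plus the negative constant $y(N_i)$.

All these models are nonsingular, so proposition 1(d) proves (a).

Now let $s=1$. The model at $O$ is $4V^2-\frac43U^3+U$. It has three real vertical points, and the axis is $y=3x$. The nodes are $N_1=(-4,-4)$ and $N_2=(12,-36)$, where the Hessians of $h_1$ are
$$\begin{pmatrix}64&-48\\-48&64\end{pmatrix},\qquad
\begin{pmatrix}1728&432\\432&128\end{pmatrix}.$$
Both are positive definite. The models are thus ellipses with real points, and $E(N_i,L)$ consists of two real points for every real line $L$ through $N_i$.

Along the parametrization we have the following factorizations.

| Linear function | Restriction to the curve | The line is |
|---|---|---|
| $y-2x$ | $t^2(t-1)^2$ | a tangent through $O$ |
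| $y+6x$ | $t^2(t+3)^2$ | a tangent through $O$ |
| $y+7x+32$ | $(t^2-t+2)(t+4)^2$ | a tangent through $N_1$ |
| $y-5x+96$ | $(t^2+3t+6)(t-4)^2$ | a tangent through $N_2$ |
| $y+\frac94$ | $(t^2+\frac32)^2$ | a real bitangent |
| $x-\frac4{27}$ | $(t-\frac13)(t+\frac23)^2$ | a vertical tangent |

The nonzero double roots are not parameters of singular points, so they give ordinary points. The lines $ON_1$ and $ON_2$ are $y=x$ and $y=-3x$. None of the lines used here is the axis of $O$.

Proposition 1 gives one real pair from the bitangent, $2\cdot3+2+2=10$ from the tangents through the singular points, and $3\cdot2+3\cdot2+2\cdot2=16$ from the lines joining the singular points. The total is 27.

Next apply proposition 1(c) with $A$ the common point at infinity of the vertical lines. The points $O,N_1,N_2$ and the last row of the table give $3+2+2+1=8$ real vertical points. This proves (b).

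Finally, $h_0=x^4-y^3+9x^2y+27x^2$. With $y=\varepsilon^{1/2}U$ and $x=\varepsilon^{3/4}V$, the polynomial $\varepsilon^{-3/2}(h_0+\varepsilon y)$ tends to $27V^2-U^3+U$. The lines $x=\text{constant}$ become the lines $V=\text{constant}$. They touch the limiting curve at the four ordinary points
$$U=\pm1/\sqrt3,\qquad 27V^2=\mp2/(3\sqrt3).$$
Two are real and two are not. They persist for small $\varepsilon$, which proves (c). $\square$

**Lemma 3.** *There is a continuous family of real polynomials*
$$g_s=8V^3-27U^4+a(s)\,U^2V+\sum_{i+j\le2}a_{ij}(s)\,U^iV^j,\qquad 0\le s\le1,$$
*defining nonsingular affine curves, with the following properties. The curve $g_1=0$ has at least 27 real bitangent pairs and 8 real vertical points. The curve $g_0=0$ has at least two real and two non-real vertical points.*

Proof: Fix $\varepsilon$ as in lemma 2. In $h_s+\varepsilon y$, replace $y$ by $y-\frac43sx$ to remove the term $xy^2$. Then translate $x$ to remove the term $x^3$. Finally put $x=U$, $y=\frac23V$ and multiply by $-27$. These real affine changes depend continuously on $s$ and take vertical lines to vertical lines. $\square$

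### 4.3. The Sextic with Three Triple Points

Put
$$F=(xy+yz+zx)^3-27x^2y^2z^2 .$$
The curve $F=0$ meets the coordinate triangle only at its vertices. Away from the triangle, the standard Cremona transformation identifies it with the cubic $(X+Y+Z)^3=27XYZ$, whose only singular point there is $(1:1:1)$. The singular points of $F=0$ are therefore the three vertices and $M=(1:1:1)$.

Let $u=(x-y)/2$ and $v=(x+y)/2$. For $\lambda>0$ set
$$H_{s,\lambda}(x,y,z)=\sum_{i+j\le2}a_{ij}(s)\,\lambda^{12-3i-4j}\,u^iv^jz^{6-i-j},$$
and define
$$\begin{aligned}
F_{s,\lambda}={}&F+\tfrac16a(s)\lambda^2\,(x^3y^3+y^3z^3+z^3x^3)\\
&+H_{s,\lambda}(x,y,z)+H_{s,\lambda}(y,z,x)+H_{s,\lambda}(z,x,y)+\eta\,x^2y^2z^2 .
\end{aligned}$$
Here $\eta=\eta(s,\lambda)$ is the real number for which $F_{s,\lambda}(1,1,1)=-\lambda^2$.

The form $F_{s,\lambda}$ is invariant under cyclic permutations of the variables and is continuous in $s$. As $\lambda\to0$, we have $\eta\to0$ and $F_{s,\lambda}\to F$ uniformly in $s$.

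**Proposition 3.** *For all sufficiently small $\lambda>0$ the following statements hold.*

(a) *The sextic $F_{s,\lambda}=0$ is nonsingular for every $s\in[0,1]$.*

(b) *The sextic $F_{1,\lambda}=0$ has at least 324 real bitangent pairs.*

(c) *The sextic $F_{0,\lambda}=0$ has at least 36 non-real bitangent pairs.*

Proof: Take any sequences $s_n\to s$ and $\lambda_n\to0^+$.

**Step One: the models.** In the chart $z=1$, give $u,v$ the weights $3,4$. Then
$$F=(2v+v^2-u^2)^3-27(v^2-u^2)^2=8v^3-27u^4+(\text{terms of weight}>12),$$
$$x^3y^3+y^3+x^3=6u^2v+(\text{terms of weight}\ge12).$$
The two cyclic images of $H_{s,\lambda}$ are divisible by $x^4$ and $y^4$ respectively. These two forms and $\eta x^2y^2$ have only terms of weight at least 12, with coefficients tending to zero. Consequently
$$\lambda_n^{-12}F_{s_n,\lambda_n}\big|_{u=\lambda_n^3U,\ v=\lambda_n^4V,\ z=1}\longrightarrow g_s(U,V).$$
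By cyclic symmetry, all three vertices are centres with model $g_s$.

Near $M$ use the chart $x+y+z=3$. The quadratic part of $F$ is
$$\tfrac{27}2\bigl((x-1)^2+(y-1)^2+(z-1)^2\bigr).$$
The linear part of $F_{s,\lambda}$ vanishes by cyclic symmetry, and its constant term is $-\lambda^2$. Hence $M$ is a centre with weights $(1,1,2)$ and scale $\lambda_n$. Its model is a nonsingular ellipse with real points.

Statement (a) now follows from proposition 1(d).

**Step Two: the lines.** The axis at $(0:0:1)$ is $x+y=0$. The lines joining this vertex to the other centres are $x=0$, $y=0$ and $x=y$. By symmetry, proposition 1(b) applies to every pair of centres.

On the line $x+y=4z$, in the chart $z=1$, we have
$$F=(xy-8)^2(xy+1).$$
The double roots are the nonsingular conjugate points $(2\pm2i:2\mp2i:1)$. This line and its cyclic images give three real bitangent pairs of $F=0$.

**Step Three: the count.** For $s=1$, proposition 1 gives the following distinct real pairs.

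| Origin of the pairs | Number |
|---|---:|
| bitangent pairs of $F=0$ | $3$ |
| the models at the vertices | $3\cdot27=81$ |
| the lines joining two vertices | $3\cdot8\cdot8=192$ |
| the lines joining a vertex to $M$ | $3\cdot8\cdot2=48$ |

The sum is 324, which proves (b).

For $s=0$, use two real and two non-real vertical points at each vertex. The lines joining two vertices give $3(4^2-2^2)=36$ non-real pairs, which proves (c). $\square$

## 5. The Intermediate Values and the Proof of the Main Theorem

### 5.1. The Variation inside a Rigid Isotopy Class

A *rigid isotopy class* is a connected component of the space of nonsingular real sextics in $\mathbf{RP}^{27}$. The walls across which the number of real bitangents can change are discussed in [KKPSS]. We need a bound on the size of each change.

**Lemma 4.** *If two generic sextics in one rigid isotopy class have $N$ and $N'$ real bitangents, then every even integer between $N$ and $N'$ is attained by a generic sextic in that class.*

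Proof: The number of real bitangents is even, since the total is 324 and the non-real ones come in conjugate pairs.

Call a line *special* for a nonsingular sextic if it meets the sextic in at most three distinct points. The sextic is generic exactly when it has no special line.

Binary sextics with at most three distinct roots form a cone $K\subset\mathbf C^7$ of codimension three. Those with at most two distinct roots have codimension four. Since lines depend on two parameters, the sextics meeting some line in at most two points have codimension at least two.

The restrictions of plane sextics to two fixed distinct lines fill the hyperplane of $\mathbf C^7\oplus\mathbf C^7$ defined by agreement at the common point. No component of $K\times K$ lies in this hyperplane. Thus requiring both lines to be special has codimension six. Since pairs of lines depend on four parameters, the sextics with two special lines also have codimension at least two.

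Join the given curves by a general polygonal path in their class. It avoids these two sets and contains only finitely many non-generic curves. Each such curve $C$ has exactly one special line $L$, which meets it in exactly three points.

The bitangents of nearby generic curves converge either to $L$ or to other bitangents of $C$. Each of the latter is the limit of exactly one bitangent, whose reality does not change, by lemma 1. We bound the number converging to $L$ according to its intersection multiplicities with $C$.

**Case I: $(2,2,2)$.** There are three bitangent pairs on $L$, and each persists uniquely.

**Case II: $(3,2,1)$.** Two contact points cannot both converge to a point of multiplicity less than four. Hence one converges to each point of tangency. The two dual branches are a cusp and a smooth branch with different tangent lines. Their intersection number is two, so at most two bitangents converge to $L$.

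**Case III: $(4,1,1)$.** Near the point of tangency write $C$ as $y=\varphi(x)=cx^4+\cdots$, with $c\ne0$. A nearby curve $y=\tilde\varphi(x)$ has a bitangent with contact divisor $x^2+\alpha x+\beta$ only if the remainder of $\tilde\varphi$ modulo $(x^2+\alpha x+\beta)^2$ has degree at most one. For $\tilde\varphi=\varphi$, the coefficients of $x^3$ and $x^2$ in the remainder have linear parts $-2c\alpha+c'\beta$ and $-2c\beta$, for some constant $c'$. These are independent, so there is only one nearby solution $(\alpha,\beta)$.

In every case at most three bitangents converge to $L$. The number of real bitangents therefore changes by at most three, and hence by $0$ or $\pm2$. $\square$

### 5.2. The Proof of the Main Theorem

For part (iii) we use three known results.

- Every generic real sextic has at least 12 real bitangents [BBG, Corollary 1.3].
- Among the generic real sextics whose real locus is a single oval, there is one with exactly 12 real bitangents [BBG, Proposition 1.6], and one with at least 300 [BBG, Theorem 1.8].
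- The nonsingular real sextics whose real locus is a single oval form one rigid isotopy class ([N]; see also [KKPSS, section 1]).

Proof of the main theorem: We have $t_{\mathbf C}(5)=120$ and $t_{\mathbf C}(6)=324$. Part (i) follows from proposition 2 and lemma 1. Part (ii) follows from proposition 3(b) and lemma 1.

In part (iii), the conditions are necessary by parity and the first result above. The other two results and lemma 4 show that every even integer from 12 to 300 occurs.

Fix $\lambda$ as in proposition 3. By part (a) of that proposition, the sextics $F_{0,\lambda}=0$ and $F_{1,\lambda}=0$ lie in the same rigid isotopy class. By parts (b) and (c) and lemma 1, this class contains a generic curve with 324 real bitangents and a generic curve with at most $324-36=288$. By lemma 4, every even integer from 288 to 324 occurs. The two ranges overlap, which completes the proof. $\square$

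## 6. Appendix: The Relationship with Rational Curves on K3 Surfaces

Let $C$ be a generic sextic with equation $G=0$. Let $X$ be the K3 surface $w^2=G(x,y,z)$, and let $H$ be the pull-back of the class of a line. The members of $|H|$ are the preimages of lines and have arithmetic genus two. Such a member is rational exactly when the line is a bitangent of $C$. Plücker's number 324 is thus also the Yau–Zaslow number [YZ] for this linear system.

When $G$ is real, Kharlamov and Răsdeaconu [KR] obtained a signed count of the real rational members, and hence a lower bound for their number. A member is invariant under complex conjugation exactly when the corresponding line is real. Part (ii) of the main theorem therefore shows that the complex count is attained as an upper bound.

**Corollary 1.** *There is a real K3 surface $X$ with a real polarization $H$ of degree two such that $|H|$ contains exactly 324 rational curves, all of them nodal and defined over $\mathbf R$.*

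## References

[BBG] T. Blomme, E. Brugallé, C. Garay, *Bitangents of real algebraic curves: signed count and constructions*, arXiv:2402.03993.

[dP] P. del Pezzo, *Equazione di una curva piana del quinto ordine dotata di cinque cuspidi*, Rend. Accad. Sci. Fis. Mat. Napoli (1889).

[KKPSS] N. Kaihnsa, M. Kummer, D. Plaumann, M. Sayyary Namin, B. Sturmfels, *Sixty-four curves of degree six*, Experimental Mathematics 28 (2019); arXiv:1703.01660.

[KR] V. Kharlamov, R. Răsdeaconu, *Counting real rational curves on K3 surfaces*, Int. Math. Res. Not. (2015).

[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izvestija 14 (1980).

[P] J. Plücker, *Theorie der algebraischen Curven*, Bonn, 1839.

[V] O. Viro, *Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7*, in Topology (Leningrad, 1982), Lecture Notes in Math. 1060, Springer, 1984.

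[YZ] S.-T. Yau, E. Zaslow, *BPS states, string duality, and nodal curves on K3*, Nuclear Physics B 471 (1996).

[Z] H. G. Zeuthen, *Sur les différentes formes des courbes planes du quatrième ordre*, Math. Ann. 7 (1874).
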